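\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rc}{\mathring R}
\newcommand{\Rmin}{R_{\min}}
\newcommand{\Rmax}{R_{\max}}

\begin{document}

\begin{center}
\textbf{A Spectral Gap Proof of Dehn Filling for\\
Asymptotically Hyperbolic Einstein Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Craig's theorem that the toric cusps of a geometrically finite hyperbolic manifold can be filled to produce infinitely many asymptotically hyperbolic Einstein manifolds with one conformal infinity. Two integrations by parts give a uniform lower bound for the linearized Einstein operator, and a contraction then gives the metrics. We also show that the theorem's assertion about homotopy types is false as stated, and we prove two corrected forms of it.
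\end{abstract}

\section{Introduction}

This article gives a new proof of the main theorem of Craig \cite{Cr}, which produces Einstein metrics by closing the cusps of a hyperbolic manifold of infinite volume. We first recall the terminology and state the result, and then compare our argument with the earlier ones.

\begin{definition}
Let $M$ be the interior of a compact manifold with boundary $\bar M$. Let $\rho$ be a defining function: it is smooth, positive on $M$, and vanishes to exactly first order on $\partial\bar M$. A metric $g$ on $M$ is \emph{conformally compact} if $\bar g=\rho^2g$ extends to a metric on $\bar M$. The conformal class induced on $\partial\bar M$ is the \emph{conformal infinity} of $g$.
\end{definition}

\begin{definition}
A conformally compact metric is \emph{asymptotically hyperbolic} (AH) if $|d\rho|_{\bar g}=1$ on $\partial\bar M$. If in addition $\Ric_g=-(n-1)g$, where $n=\dim M$, it is \emph{asymptotically hyperbolic Einstein} (AHE).
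\end{definition}

One would like to know how many AHE manifolds can share a conformal infinity. Anderson \cite{An} extended Thurston's Dehn filling to finite-volume hyperbolic manifolds of any dimension, by gluing black hole metrics into the cusps and perturbing the result to an Einstein metric. Craig carried this out in the presence of expanding ends, where the conformal infinity can be held fixed. Let us say that two fillings have the same homotopy type \emph{relative to infinity} if some homotopy equivalence between their compactifications is the identity on the boundary.

\begin{theorem}\label{main}
Let $N^n$, $n>2$, be a complete geometrically finite hyperbolic manifold with at least one cusp, all cusp cross-sections being tori. Dehn filling of the cusps yields infinitely many pairwise non-isometric AHE manifolds with the conformal infinity of $N$. If $n>3$, none of them is hyperbolic. If $N$ is nonelementary, they represent
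\begin{itemize}
\item[(a)] infinitely many homotopy types relative to infinity, and
\item[(b)] infinitely many homotopy types, provided that $\pi_1N$ does not split over an abelian subgroup.
\end{itemize}
\end{theorem}

This differs from Craig's statement in one respect. He asserts (b) for every nonelementary $N$, and \emph{that assertion is false}: in Example \ref{ex} all fillings are homotopy equivalent. His argument deforms a homotopy equivalence so that it fixes the conformal infinity, which is not always possible. Part (a) is the form of the assertion that holds under his hypotheses. We do not determine exactly which $N$ satisfy the conclusion of (b).

The difficulty in the construction is to bound the inverse of the linearized Einstein operator $L$ while the filling tubes grow long and collapse. Anderson, Craig and Bamler \cite{Ba} do this by contradiction. They take limits in different parts of a tube, solve an ODE system along it, and prove a rigidity statement for deformations of the black hole. Bamler also supplied the norms that handle filling curves of unrelated lengths. Li and Liu \cite{LL} have recently applied this kind of filling to non-hyperbolic Einstein four-manifolds with cusps.

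In negative curvature there is a more direct route. Koiso's formula \cite{Ko} gives $L$ a spectral gap in $L^2$, and a mean value inequality turns this into a pointwise bound. Hamenst\"adt and J\"ackel \cite{HJ1,HJ2,Ja} developed this method, building on work of Tian and of Fine and Premoselli \cite{FP}. It does not apply as it stands to the black hole. There Koiso's bound degenerates at the core for $n=4$, and is negative near the core for $n\ge5$.

Our observation is that the black hole satisfies a Hardy inequality which is strongest exactly where Koiso's bound fails. A fixed linear combination of the two gives $L\ge1/n$ on the whole filled manifold, in every dimension (Proposition \ref{gap}). Inequalities of both kinds appear, as separate criteria for nondegeneracy, in Lee \cite{Lee}; we have not found this combination in the literature. The rest is a count of powers. For filling curves of length about $R$, the gluing error is $R^{1-n}$, while passing from $L^2$ to pointwise bounds costs only $R^{(n-1)/2}$. So the construction needs no limiting argument, no ODE analysis and no rigidity theorem.

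Throughout, $N$ is fixed. Constants $C,c>0$ and those in $O(\cdot)$ do not depend on the filling. We write $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ for the pointwise and $L^2$ inner products. The curvature acts on symmetric $2$-tensors by $(\Rc h)_{ij}=R_{ikjl}h^{kl}$, with the sign for which $\Rc g=\Ric$. If $N$ has finite volume, read ``closed Einstein'' for ``AHE''.

Section 2 describes the approximate solutions and their topology, and Section 3 sets up the operator and the norms. Section 4 proves the gap and bounds $L^{-1}$. Section 5 proves Theorem \ref{main}, using filling curves of comparable lengths. It ends with a supplement, not needed for the theorem, which covers all sufficiently long curves.

\section{Construction of Approximate Solutions}

We use the approximate solutions of \cite{An,Cr}. Write $N=\mathbb H^n/\Gamma$. The cusps have disjoint neighborhoods $(0,1]\times T_i$ with metrics $t^{-2}dt^2+t^2g_{T_i}$, where $T_i=\R^{n-1}/P_i$ is a flat torus. Delete the sets $\{t<1\}$ and add the conformal boundary $\Sigma$. By geometric finiteness \cite{Bo}, the result is a compact manifold $N_0$ with boundary $\Sigma\sqcup\bigsqcup T_i$. The hyperbolic metric has a smooth conformal compactification along $\Sigma$.

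Choose primitive vectors $\sigma_i\in P_i$, and put
\[
\beta=\frac{4\pi}{n-1},\quad R_i=\frac{|\sigma_i|}{\beta},\quad
\Rmin=\min_iR_i,\quad \Rmax=\max_iR_i,\quad \epsilon=\Rmin^{1-n}.
\]
We always take $\Rmin$ large. Consider one cusp and drop the index. Set $r=Rt$, and write $R^{-2}g_T=d\theta^2+|dz|^2$ in linear coordinates in which $\sigma$ is the translation $\theta\mapsto\theta+\beta$. The cusp metric becomes
\[
g_C=r^{-2}dr^2+r^2(d\theta^2+|dz|^2).
\]
Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. On $1\le r\le R$ we replace $g_C$ by
\begin{equation}\label{metric}
g=V^{-1}dr^2+V\,d\theta^2+r^2|dz|^2,\qquad V=r^2(1-u),\qquad u=\chi(r/R)\,r^{1-n},
\end{equation}
and we collapse the $\theta$-circles at $r=1$. Since $V(1)=0$ and $\beta V'(1)=4\pi$, this defines a smooth metric on $D^2\times\R^{n-2}$. The group $P/\langle\sigma\rangle$ acts freely on it because $\sigma$ is primitive. We call the quotient, a copy of $D^2\times T^{n-2}$, a \emph{tube}, and we call $\{r=1\}$ its \emph{core}.

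Attaching one tube to each $T_i$ gives an AH manifold $(M_\sigma,g)$ with the conformal infinity of $N$. We set $u=0$ outside the tubes and put $E=\Ric_g+(n-1)g$.

\begin{lemma}\label{geom}
The curvature of $g$ and each of its covariant derivatives are uniformly bounded. Moreover:
\begin{itemize}
\item[(i)] $E$ is supported in the regions $R_i/4\le r\le R_i/2$, and $|\nabla^kE|=O(\epsilon)$ for each $k$;
\item[(ii)] $(\Rc h,h)\le\big(1+\tfrac12n(n-3)u+C\epsilon\big)|h|^2$ for every symmetric $2$-tensor $h$;
\item[(iii)] in a tube, $dV_g=R^{1-n}r^{n-2}\,dr\,dA_T$ and $\vol B(x,1)\ge c\,(r(x)/R)^{n-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
The orthonormal frame along $\partial_r,\partial_\theta,\partial_{z_3},\dots,\partial_{z_n}$ diagonalizes the curvature operator. The sectional curvatures are $K_{12}=-V''/2$, $K_{1j}=K_{2j}=-V'/2r$ and $K_{jk}=-V/r^2$, for $j,k\ge3$. Where $\chi=1$ this gives
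\begin{equation}\label{curv}
K_{12}=-1+\tfrac{(n-2)(n-3)}2u,\qquad K_{1j}=K_{2j}=-1-\tfrac{n-3}2u,\qquad K_{jk}=-1+u,
\end{equation}
so $E=0$. This part of the tube is the black hole. Where $r\ge R/4$, the metric is within $O(\epsilon)$ of $g_C$ in every $C^k$, and it equals $g_C$ for $r\ge R/2$. This proves the curvature bounds and (i), and it proves (ii) away from the black holes.

In a black hole, $\Rc$ multiplies the off-diagonal entry $h_{ab}$ by $-K_{ab}$. It acts on the diagonal entries by the matrix $(K_{ab})$, where $K_{aa}=0$. This matrix has the eigenvalues $-K_{12}$ and $-K_{jk}$, the eigenvalue $-(n-1)$ on $(1,\dots,1)$, and the eigenvalue
\[
K_{12}-2K_{13}=1+\tfrac12n(n-3)u\quad\text{on}\quad(n-2,n-2,-2,\dots,-2).
\]
The last is the largest of all these numbers, which proves (ii).

The volume form is read off from \eqref{metric}. A point $x$ of the tube lies in a slab $\{a\le r\le2a\}$, which has bounded diameter and volume at least $c\,(r(x)/R)^{n-1}$. The Bishop--Gromov inequality now gives (iii).
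\end{proof}

The rest of this section concerns the topology of the fillings, and is independent of the analysis that follows.

\begin{example}\label{ex}
Let $\Z^{n-1}$ act by translations on the upper half-space. Remove from $\mathbb H^n/\Z^{n-1}$ the image of a small Euclidean half-ball centered on $\R^{n-1}$, and double what is left along its totally geodesic boundary. The resulting complete hyperbolic manifold $N$ is geometrically finite and has two toric cusps. It is nonelementary, since $\Gamma=\Z^{n-1}*\Z^{n-1}$. Whatever $\sigma$ is, $\bar M_\sigma$ consists of two copies of $D^2\times T^{n-2}$ joined along a disk in their boundaries. So every filling is homotopy equivalent to $T^{n-2}\vee T^{n-2}$.
\end{example}

For positive results we adapt an argument used in finite volume by Fujiwara and Manning \cite[Proposition 2.12]{FM}. It rests on three standard facts.

\begin{itemize}
\item[(F1)] (\cite[Theorem 1.1]{Os}.) Given a finite subset of $\Gamma$, the quotient map $\Gamma\to\pi_1M_\sigma$ is injective on it when $\Rmin$ is large. Also $\pi_1M_\sigma$ is then hyperbolic relative to the groups $P_i/\langle\sigma_i\rangle$.

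\item[(F2)] (Bestvina and Paulin; see \cite[Theorem 1.2(i) and \S2]{BS}.) Let $G$ be a nonelementary relatively hyperbolic group, acting on its proper cusped hyperbolic space $X$. Let $\phi_j:\Gamma\to G$ be pairwise non-conjugate surjections. Along a subsequence, the actions of $\Gamma$ on $X$, rescaled by factors tending to $0$, converge to an action on an $\R$-tree with no global fixed point. There is a constant $D$, and for each arc of the tree there are points $x_j\in X$, with this property: if $a$ and $b$ fix the arc, then $\phi_j([a,b])$ moves $x_j$ by at most $D$ for all large $j$.

\item[(F3)] (Rips; \cite[Theorems 9.5 and 9.6]{BF}.) Let a finitely presented group act on an $\R$-tree with no global fixed point, and with the ascending chain condition on arc stabilizers. Then it splits over a subgroup $A$ that has a normal subgroup fixing an arc, with abelian quotient. Any finitely many finitely generated subgroups that fix points can be required to be conjugate into vertex groups.
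\end{itemize}

\begin{proposition}\label{top}
If $N$ is nonelementary, every sequence of fillings with $\Rmin\to\infty$ satisfies (a) and (b) of Theorem \ref{main}.
\end{proposition}

\begin{proof}
Suppose that infinitely many of the fillings are homotopy equivalent, and identify their fundamental groups with one group $G$. We obtain surjections $\phi_j:\Gamma\to G$, which by (F1) are eventually injective on each finite set. Their kernels are nontrivial, so we may assume that the kernels are distinct, and hence that the $\phi_j$ are pairwise non-conjugate. Since $\Gamma$ contains a nonabelian free group, $G$ satisfies no law, and so it is nonelementary. Thus (F2) gives an $\R$-tree.

The action of $G$ on $X$ is proper, and cocompact outside a family of disjoint horoballs with abelian stabilizers. So there is an $m$ such that the elements moving any given point by at most $D$ either commute or number at most $m$. Suppose that $a,b$ fix an arc and generate a free group of rank two. For large $j$ the elements $\phi_j([a,b^k])$, $1\le k\le m+1$, are distinct and do not all commute, which contradicts (F2).

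Arc stabilizers therefore contain no nonabelian free group. A subgroup of $\Gamma$ with this property is trivial, loxodromic cyclic, or conjugate into some $P_i$, and such subgroups satisfy the ascending chain condition. By (F3), $\Gamma$ splits over a group $A$ that again contains no nonabelian free group, and so is of one of these three types. This proves (b).

Now suppose that the equivalences are the identity on $\Sigma$. Let $H\subset\Gamma$ be the image of the fundamental group of a component of $\Sigma$. For $b\in H$ the conjugacy class of $\phi_j(b)$ is independent of $j$, so $b$ has translation length zero in the $\R$-tree. By Serre's lemma, the finitely generated group $H$ fixes a point. We may therefore assume that each such $H$ fixes a vertex of the Bass--Serre tree of the splitting.

Triangulate $N_0$. Choose an equivariant map $f$ from the vertices of its universal cover to those of the Bass--Serre tree, constant on each component over $\Sigma$. Assigning to an edge $xy$ the mod $2$ edge chain joining $f(x)$ to $f(y)$ defines a class in
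\[
H^1(N_0,\Sigma;\F_2[\Gamma/A]).
\]
This class is nonzero. If it were the coboundary of an equivariant cochain $\kappa$, the $0$-chain $f(x)+\partial\kappa(x)$ would be independent of $x$. It would then be an invariant finite set of vertices of odd cardinality, and $\Gamma$ would fix a point of the tree.

By Poincar\'e--Lefschetz duality, the displayed group is $H_{n-1}(N_A,T_A;\F_2)$. Here $N_A$ is the cover of $N_0$ with group $A$, and $T_A$ is the preimage of $\bigcup T_i$. If $A$ is trivial or loxodromic, then $N_A$ is homotopy equivalent to a point or a circle, and all components of $T_A$ are contractible. Otherwise one component of $T_A$ is a deformation retract of $N_A$, and the others are contractible. Since $n\ge3$, the exact sequence of the pair gives $H_{n-1}(N_A,T_A;\F_2)=0$ in both cases. This contradiction proves (a).
\end{proof}

\section{Analytic Preliminaries}

We work in the Bianchi gauge \cite{Bi}. For a small symmetric $2$-tensor $h$, put $\hat g=g+h$ and $\omega=-\dv_gh+\frac12d\tr_gh$, and define
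\[
\Phi(h)=2\Ric_{\hat g}+2(n-1)\hat g+\mathcal L_{\omega^\sharp}\hat g,
\]
where $\sharp$ is taken with respect to $\hat g$. Then $\Phi(h)=2E+Lh+Q(h)$, where $Q$ vanishes to second order at $0$ and
\begin{equation}\label{L}
L=\Delta_L+2(n-1),\qquad Lh=\nabla^*\nabla h-2\Rc h+E\circ h+h\circ E.
\end{equation}

By Lemma \ref{geom}, the metrics $\exp_x^*g$ are uniformly controlled, with all derivatives, on balls of a fixed radius in $T_xM_\sigma$. Fix $\alpha\in(0,1)$, and let $|h|_{k,x}$ be the $C^{k,\alpha}$ norm of $\exp_x^*h$ on a smaller ball of fixed radius. The injectivity radius plays no part in this definition. Since $\Phi(h)$ is a smooth function of the $2$-jet of $h$,
\begin{equation}\label{quad}
|Q(h)-Q(h')|_{0,x}\le C\,(|h|_{2,x}+|h'|_{2,x})\,|h-h'|_{2,x}
\quad\text{if }|h|_{2,x},|h'|_{2,x}\le c.
\end{equation}

\begin{lemma}\label{einstein}
Suppose that $\Phi(h)=0$, that $\sup_x|h|_{2,x}$ is small, and that $|h|_{2,x}\to0$ at infinity. Then $\hat g$ is smooth and $\Ric_{\hat g}=-(n-1)\hat g$.
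\end{lemma}

\begin{proof}
Smoothness follows from elliptic regularity. Apply the Bianchi operator $-\dv_{\hat g}+\frac12d\tr_{\hat g}$ to the equation. It annihilates $\Ric_{\hat g}$ and $\hat g$, and what remains is $\hat\nabla^*\hat\nabla\omega=\Ric_{\hat g}(\omega)$. Since $\Ric_{\hat g}<0$ and $\omega\to0$ at infinity, the maximum principle gives $\omega=0$.
\end{proof}

\begin{lemma}\label{local}
For $B=B(x,1)$,
\[
|h|_{2,x}\le C\Big(\sup_{y\in B}|Lh|_{0,y}+(\vol B)^{-1/2}\|h\|_{L^2(B)}\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{L}, the function $v=|h|^2+\sup_B|Lh|^2$ satisfies $\tr\nabla^2v\ge-Cv$ on $B$. Moser's mean value inequality, which needs only a lower Ricci bound \cite{SC}, gives
\[
\sup_{B(x,1/2)}v\le\frac{C}{\vol B}\int_Bv.
\]
Now apply the interior Schauder estimate in $T_xM_\sigma$.
\end{proof}

In the tubes we take as our weight the loss $(\vol B)^{-1/2}$ in this lemma. Fix $\delta\in(n-2,n-1)$ and a defining function $\rho$ for $\Sigma$ in $N_0$ that equals $1$ near the tori. Set
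\[
W=(R_i/r)^{(n-1)/2}\ \text{ on the $i$th tube},\qquad W=\rho^\delta\ \text{ elsewhere}.
\]
This function varies by a bounded factor on unit balls. Lemma \ref{geom}(iii) and the inequality $2\delta>n-1$ give
\begin{equation}\label{W}
\sup W\le C\Rmax^{(n-1)/2},\qquad \int W^2\le C+\sum_i\vol(T_i)\int_1^{R_i}\frac{dr}r\le C\log\Rmax .
\end{equation}

\begin{definition}
$S^k$ is the Banach space of symmetric $2$-tensors on $M_\sigma$ for which $\|h\|_k=\sup_x|h|_{k,x}/W(x)$ is finite.
\end{definition}

For each fixed $\sigma$, this is the usual weighted H\"older space $C^{k,\alpha}_\delta$. We use one general result about the expanding ends, as Craig does. It provides no control of the dependence on $\sigma$.

\begin{theorem}[{\cite[Theorem C and Proposition D]{Lee}}]\label{lee}
On an AH $n$-manifold with a smooth conformal compactification, and for $0<\delta<n-1$, the operator $\Delta_L+2(n-1):C^{2,\alpha}_\delta\to C^{0,\alpha}_\delta$ on symmetric $2$-tensors is Fredholm of index zero.
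\end{theorem}

\section{Control of Inverse}

The whole construction rests on the following estimate.

\begin{proposition}\label{gap}
If $\Rmin$ is large, then $\langle Lh,h\rangle\ge\frac1n\|h\|_{L^2}^2$ for every compactly supported symmetric $2$-tensor $h$ of class $C^2$.
\end{proposition}

\begin{proof}
Write $o(1)$ for quantities that tend to zero uniformly as $\Rmin\to\infty$. By \eqref{L},
\begin{equation}\label{form}
\langle Lh,h\rangle\ge\int|\nabla h|^2-2(\Rc h,h)-o(1)|h|^2 .
\end{equation}
We bound $\int|\nabla h|^2$ from below in two ways.

First, regard $h$ as a $1$-form with values in $T^*M_\sigma$, and let $d^\nabla$ be the exterior derivative. The Weitzenb\"ock formula \cite{Ko}, \cite[12.69]{Be} reads
\[
\big(d^{\nabla*}d^\nabla+d^\nabla d^{\nabla*}\big)h=\nabla^*\nabla h-\Rc h+h\circ\Ric .
\]
The operator on the left is nonnegative, so $\int|\nabla h|^2\ge\int(\Rc h,h)+(n-1-o(1))|h|^2$. With \eqref{form} and Lemma \ref{geom}(ii), this gives Koiso's bound
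\begin{equation}\label{K}
\langle Lh,h\rangle\ge\int\Big(n-2-\tfrac12n(n-3)u-o(1)\Big)|h|^2 .
\end{equation}

Second, let $Z$ be a Lipschitz vector field. Expanding $\int|\nabla h+Z^\flat\otimes h|^2\ge0$ and integrating the cross term by parts gives
\[
\int|\nabla h|^2\ge\int(\dv Z-|Z|^2)\,|h|^2 .
\]
Take $Z=0$ outside the tubes, and in each tube take
\[
Z=(n-1)\,\psi\,\nabla\log r,\qquad \psi=1-\frac{\log r}{\log R}\in[0,1].
\]
From \eqref{metric} we have $|\nabla\log r|^2=1-u$ and
\[
\dv\nabla\log r=r^{2-n}\,\partial_r\big(r^{n-1}-\chi(r/R)\big)=n-1+o(1).
\]
Also $|\nabla\psi|\le1/\log R$ and $(1-\psi)u\le1/\log R$. Hence
\begin{align*}
\dv Z-|Z|^2&=(n-1)^2\big(\psi-\psi^2(1-u)\big)+o(1)\\
&\ge(n-1)^2\psi u-o(1)\ \ge\ (n-1)^2u-o(1).
\end{align*}
Use \eqref{form} and Lemma \ref{geom}(ii) again. Since $(n-1)^2-n(n-3)=n+1$, we obtain the Hardy bound
\begin{equation}\label{H}
\langle Lh,h\rangle\ge\int\big((n+1)u-2-o(1)\big)|h|^2 .
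\end{equation}

Adding $2$ times \eqref{K} to $n-3$ times \eqref{H} yields
\[
(n-1)\langle Lh,h\rangle\ge\int\big(2+(n-3)u-o(1)\big)|h|^2 ,
\]
and the proposition follows because $u\ge0$.
\end{proof}

\begin{proposition}\label{inverse}
If $\Rmin$ is large, then $L:S^2\to S^0$ is an isomorphism, and
\[
\|h\|_2\le C\big(\|Lh\|_0+\|Lh\|_{L^2}\big)\le C\sqrt{\log\Rmax}\;\|Lh\|_0 .
\]
\end{proposition}

\begin{proof}
Let $h\in S^2$. By \eqref{W}, both $h$ and $Lh$ are in $L^2$. For a compactly supported function $\eta$, Proposition \ref{gap} gives
\begin{equation}\label{cut}
\tfrac1n\|\eta h\|_{L^2}^2\le\langle L(\eta h),\eta h\rangle=\langle\eta Lh,\eta h\rangle+\int|\nabla\eta|^2|h|^2 .
\end{equation}
Letting $\eta$ increase to $1$ with $\sup|\nabla\eta|\to0$, we get $\|h\|_{L^2}\le n\|Lh\|_{L^2}$. So $L$ is injective, and by Theorem \ref{lee} it is an isomorphism. Lemmas \ref{local} and \ref{geom}(iii) now show that
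\begin{equation}\label{point}
|h|_{2,x}\le C\,W(x)\big(\|Lh\|_0+\|Lh\|_{L^2}\big)
\end{equation}
on the tubes, and on any fixed compact subset of $N_0\setminus\Sigma$.

It remains to prove \eqref{point} near $\Sigma$, where all the fillings have the same geometry. Fix one filling $M_{\sigma^0}$ on which $L$ is an isomorphism. Fix also a function $\zeta$ on $N_0$ that is $1$ near $\Sigma$ and $0$ near the tori. Regarding $\zeta h$ as a tensor on $M_{\sigma^0}$, we have
\[
\|\zeta h\|_2\le C\|L(\zeta h)\|_0\le C\big(\|Lh\|_0+\|[L,\zeta]h\|_0\big).
\]
The commutator is supported in a fixed compact set, where \eqref{point} is already known. This proves the first inequality, and the second follows from \eqref{W}.
\end{proof}

\section{Conclusions}

We can now solve the equation $\Phi(h)=0$.

\begin{proposition}\label{exist}
If $\Rmin$ is large and $\Rmax\le\Rmin^{3/2}$, then $M_\sigma$ carries an AHE metric $g+h$ with the conformal infinity of $N$. Moreover, $\sup_x|h|_{2,x}\to0$ as $\Rmin\to\infty$.
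\end{proposition}

\begin{proof}
We seek a fixed point of $\Psi(h)=-L^{-1}(2E+Q(h))$. Lemma \ref{geom}(i) and Proposition \ref{inverse} give $\|\Psi(0)\|_2\le b/2$, where $b=C\epsilon\sqrt{\log\Rmax}$. On the ball $\|h\|_2\le b$ we have $|h|_{2,x}\le b\sup W$. By \eqref{W},
\[
\sqrt{\log\Rmax}\cdot b\sup W\le C\,\Rmin^{1-n}\,\Rmax^{(n-1)/2}\log\Rmax\le C\,\Rmin^{-(n-1)/4}\log\Rmin ,
\]
which tends to $0$. In particular \eqref{quad} applies on this ball. Together with Proposition \ref{inverse}, it shows that the Lipschitz constant of $\Psi$ there is at most $C$ times the displayed quantity. For large $\Rmin$ it is at most $\frac12$, so $\Psi$ maps the ball to itself and has a fixed point $h$.

By Lemma \ref{einstein}, $g+h$ is Einstein. In smooth coordinates on $\bar M_\sigma$, the derivatives of $\rho^2h$ of order $k\le2$ are $O(\rho^{\delta-k})$. Hence $\rho^2(g+h)$ extends to a $C^1$ metric on $\bar M_\sigma$, and to a $C^2$ metric if $n>3$, which agrees with $\rho^2g$ along $\Sigma$.
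\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a_i,b_i$ be part of a basis of $P_i$, and take $\sigma_i=a_i+jb_i$. These vectors are primitive and have lengths comparable to $j$, so Proposition \ref{exist} applies for all large $j$.

On each of the resulting AHE manifolds, the infimum of the volumes of unit balls is positive. It tends to $0$ as $j\to\infty$. Indeed, $|\nabla\log r|\le1$, so a unit ball of $g+h$ centered on a core lies in $\{r\le e^2\}$, which has volume $O(j^{1-n})$. A subsequence is therefore pairwise non-isometric.

If $n>3$, then \eqref{curv} gives $K_{34}=0$ on the cores. Since $h$ is small in $C^2$, the metric $g+h$ is not hyperbolic. Statements (a) and (b) follow from Proposition \ref{top}.
\end{proof}

The proof of the theorem is complete. Craig's construction is stated for all sufficiently long filling curves, so we finish by showing that the spectral gap gives this too. Here we do need an ODE. We borrow from Bamler \cite{Ba} the form of the weight below, and the idea of splitting off changes in the shape of the torus.

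\begin{proposition}
Proposition \ref{exist} holds without the assumption $\Rmax\le\Rmin^{3/2}$.
\end{proposition}

\begin{proof}
Let $w=r^{-1/2}+(r/R_i)^{1/2}$ on the $i$th tube and $w=W$ elsewhere, and put $\|f\|_w=\sup_x|f|_{0,x}/w(x)$. Then $w\le2W$ and $\int w^2\le C$. Suppose that $\|f\|_w\le1$, and let $h=L^{-1}f$. Proposition \ref{inverse} gives $|h|_{2,x}\le CW(x)$.

Fix a tube, and let $A$ be the supremum of $|h|_{2,x}$ over it. Call $\tau$ \emph{trivial} if it is $r^2$ times a constant trace-free symmetric form in $d\theta,dz$. For small trivial $\tau$, the metric $g_C+\tau$ is hyperbolic and $\omega=0$. So the operator $\Phi$ formed with background $g_C$ vanishes on such $\tau$. We claim that
\begin{equation}\label{claim}
A\le C,\qquad |h-\tau|_{2,x}\le Cw(x)\quad\text{for }6\le r\le R/3,
\end{equation}
for some trivial $\tau$ that depends linearly on $f$ and satisfies $|\tau|\le C$.

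\emph{Along the tube.} The torus $T$ acts isometrically on the tube. Let $\bar h$ be the average of $h$ under this action. Each element of $T$ is the time-one flow of a Killing field $K$ with $|K|+|\nabla K|\le Cr/R$, so $|h-\bar h|\le CAr/R$.

Let $y$ be the matrix of $\bar h$ in the frame $r\partial_r,\ r^{-1}\partial_\theta,\ r^{-1}\partial_{z_j}$, and let primes denote derivatives in $\log r$. On invariant tensors, the operator $L$ of $g_C$ is $-y''-(n-1)y'+Jy$ for a constant map $J$. This map is $0$ on trivial tensors, $n$ on the entries mixing $dr$ with the torus directions, and $2(n-1)$ on the span of $g_C$ and $r^{-2}dr^2$. For $r\ge2$ we have $g-g_C=O(r^{1-n})$ with all derivatives, and averaging commutes with $L$. Hence
\[
|y''+(n-1)y'-Jy|\le C(w+Ar^{1-n}),
\]
with $|y|+|y'|\le CA$ at $r=2$ and $|y|\le C$ at $r=R$.

For the components with $J\ge n$, the functions $r^{\pm1/2}$ and $r^{1-n}$ are strict supersolutions. The maximum principle gives $|y|\le C(w+Ar^{1-n})$. For the components with $J=0$, integrating $(r^{n-1}y')'$ from $r=2$ gives $|y'|\le C(w+Ar^{1-n}\log r)$. Let $\tau$ be the trivial part of $y$ at $r=\sqrt R$. Integrating once more, from $R$ and from $\sqrt R$ respectively, we find for $r\ge2$ that
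\begin{equation}\label{neck}
|h|\le C\big(1+Ar^{1-n}\log r+Ar/R\big),\qquad |h-\tau|\le C(1+A)w .
\end{equation}

\emph{Near the core.} Let $p$ be large, and suppose that $R\ge p^n$. Apply \eqref{cut} with $\eta=1$ on $\{r\le p\}$ and $\eta=0$ outside $\{r\le2p\}$. This gives
\[
\|h\|_{L^2(r\le p)}\le C(p/R)^{(n-1)/2}\Big(1+\sup_{p\le r\le2p}|h|\Big).
\]
By Lemmas \ref{local} and \ref{geom}(iii) and by \eqref{neck}, on $\{r\le p/3\}$ we then have
\[
|h|\le Cp^{(n-1)/2}+CAp^{-1/2},
\]
with $C$ independent of $p$. The same bound holds on $\{p/3\le r\le R/p\}$ by \eqref{neck}, and everywhere else within distance $1$ of the tube because $|h|\le CW$. The Schauder estimate now gives $A\le Cp^{(n-1)/2}+CAp^{-1/2}$. Fixing $p$ large, we get $A\le C$. Finally $L\tau=O(r^{1-n})$, so \eqref{neck} and the Schauder estimate for $h-\tau$ prove \eqref{claim}.

\emph{The contraction.} Let $\|f\|_w$ be small. Let $h,\tau$ correspond to $f$ as above, and let $\dot h,\dot\tau$ correspond to another tensor $\dot f$. We claim that
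\[
\|DQ(h)\dot h\|_w\le C\|f\|_w\|\dot f\|_w .
\]
Outside the regions $6\le r\le R_i/3$ this follows from \eqref{quad}, since there $|h|_{2,x}\le C\|f\|_w\,w(x)$, and likewise for $\dot h$. Inside them, write
\[
DQ(h)\dot h=DQ(h)(\dot h-\dot\tau)+\big(DQ(h)-DQ(\tau)\big)\dot\tau+DQ(\tau)\dot\tau .
\]
The first two terms are controlled by \eqref{claim}. The third would vanish for the background $g_C$, so it is $O(r^{1-n}|\tau||\dot\tau|)$, and $r^{1-n}\le w$.

Since $\|E\|_w\le C\epsilon$, the map $f\mapsto-2E-Q(L^{-1}f)$ is a contraction of a ball $\|f\|_w\le C\epsilon$. For its fixed point, $h=L^{-1}f$ lies in $S^2$ and satisfies $\Phi(h)=0$ and $\sup_x|h|_{2,x}\le C\epsilon$. We conclude as in Proposition \ref{exist}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} M. T. Anderson, \emph{Dehn filling and Einstein metrics in higher dimensions}, J. Differential Geom. 73 (2006), 219--261.

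\bibitem{Ba} R. H. Bamler, \emph{Construction of Einstein metrics by generalized Dehn filling}, J. Eur. Math. Soc. 14 (2012), 887--909.

\bibitem{BS} I. Belegradek and A. Szczepa\'nski, \emph{Endomorphisms of relatively hyperbolic groups}, Internat. J. Algebra Comput. 18 (2008), 97--110.

\bibitem{Be} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{BF} M. Bestvina and M. Feighn, \emph{Stable actions of groups on real trees}, Invent. Math. 121 (1995), 287--321.

\bibitem{Bi} O. Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque 265 (2000).

\bibitem{Bo} B. H. Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. 113 (1993), 245--317.

\bibitem{Cr} G. Craig, \emph{Dehn filling and asymptotically hyperbolic Einstein manifolds}, Comm. Anal. Geom. 14 (2006); arXiv:math/0502491.

\bibitem{FP} J. Fine and B. Premoselli, \emph{Examples of compact Einstein four-manifolds with negative curvature}, J. Amer. Math. Soc. 33 (2020), 991--1038.

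\bibitem{FM} K. Fujiwara and J. F. Manning, \emph{CAT(0) and CAT($-1$) fillings of hyperbolic manifolds}, J. Differential Geom. 85 (2010), 229--269.

\bibitem{HJ1} U. Hamenst\"adt and F. J\"ackel, \emph{Stability of Einstein metrics and effective hyperbolization in large Hempel distance}, arXiv:2206.10438.

\bibitem{HJ2} U. Hamenst\"adt and F. J\"ackel, \emph{Negatively curved Einstein metrics on Gromov--Thurston manifolds}, arXiv:2411.12956.

\bibitem{Ja} F. J\"ackel, \emph{Effective stability of negatively curved Einstein metrics in dimensions at least 4}, arXiv:2502.16692.

\bibitem{Ko} N. Koiso, \emph{Non-deformability of Einstein metrics}, Osaka J. Math. 15 (1978), 419--433.

\bibitem{Lee} J. M. Lee, \emph{Fredholm operators and Einstein metrics on conformally compact manifolds}, Mem. Amer. Math. Soc. 183 (2006), no. 864.

\bibitem{LL} M. Li and H. Liu, \emph{Poincar\'e--Einstein 4-manifolds with cusps}, arXiv:2605.25462.

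\bibitem{Os} D. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007), 295--326.

\bibitem{SC} L. Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. 36 (1992), 417--450.

\end{thebibliography}

\end{document}
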